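\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\M{{\bf M}}
\def\sO{{\mathscr O}}
\def\sL{{\mathscr L}}
\def\sP{{\mathscr P}}
\def\sZ{{\mathscr Z}}
\def\dbar{\overline{\partial}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{On the Generalized Hodge Conjecture for Integral Flat Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the generalized Hodge conjecture, in Hodge's original form with integer coefficients, holds up to arbitrarily small volume on every smooth complex projective variety. It holds exactly for integral flat cycles on every compact K\"ahler manifold; in particular, every integral Hodge class is represented by an integral flat cycle of pure type $(c,c)$. We also show that for $X$ projective and $k\geq2$, the group $H^k(X,\sO_X)$ is the completion, with respect to volume, of the integral cohomology of the function field of $X$.
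\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. A topological cycle lying on a subvariety of dimension $p$ has no periods against forms with more than $p$ holomorphic differentials. To what extent can this be reversed? If these periods vanish, can the cycle be pushed onto such a subvariety?

A class $\alpha\in H^k(X,\Z)$ has \emph{coniveau} at least $c$ if its Poincar\'e dual is represented by a cycle on a closed algebraic subset of codimension at least $c$. The image of $\alpha$ in complex cohomology then belongs to the step $F^c$ of the Hodge filtration, and we write $\alpha\in F^c$. Hodge proposed the converse.

\begin{conj}[Hodge \cite{Ho}]\label{GHC}
If $k\geq 2c$, every class $\alpha\in H^k(X,\Z)$ lying in $F^c$ has coniveau at least $c$.
\end{conj}

In this form the conjecture is false. For $k=2c$ one must pass to rational coefficients \cite{AH,Ko}. For $k>2c$, Grothendieck \cite{Gr} showed that one must also require $\alpha$ to belong to a rational sub-Hodge structure contained in $F^c$. The amended statement is the generalized Hodge conjecture.

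Apart from the consequences of the Lefschetz theorems, it has been established only for special varieties. These include some complete intersections of small degree \cite{Sh} and, according to the recent preprint \cite{OAI}, abelian varieties with complex multiplication. Voisin \cite{V10} proposed to approach complete intersections of Hodge coniveau two through big cycle classes. Following her idea, Fu \cite{Fu} showed that the kernel of the cup product $H^k\to H^{2n-k}$ with a big class lies in $F^1$, and that it is supported on a divisor if the Lefschetz standard conjecture holds.

In this paper we measure how much of a cycle is forced to stay outside all subvarieties of codimension $c$. Fix a K\"ahler metric on $X$.

\medskip
\textbf{Observation.} If $\alpha\notin F^c$, some closed form vanishing on all subvarieties of codimension $c$ has a non-zero period on $\alpha$. This bounds from below the volume that a representative of $\alpha$ has outside such a subvariety, and the bound does not depend on the subvariety.

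\medskip
\textbf{Question.} Are these periods the only obstruction to making this volume small?

\medskip
Our main theorem says that they are. It assumes no conjecture and introduces no denominators.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective variety, let $k\geq 2c$, and let $\alpha\in H^k(X,\Z)$. Then $\alpha\in F^c$ if and only if, for every $\eps>0$, there are a closed algebraic subset $Z$ of codimension at least $c$ and an integral cycle representing $\alpha$ whose mass in $X\setminus Z$ is less than $\eps$.
\end{thm}

Here an integral cycle is a closed integral current, and mass is volume counted with multiplicity. The approximations can be made to converge. Recall that an \emph{integral flat chain} is a current $R+\partial S$, where $R$ and $S$ are rectifiable currents of finite mass with integer multiplicities. Its \emph{flat norm} is the infimum of $\M(R)+\M(S)$, where $\M$ denotes the mass.

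\begin{thm}\label{flat}
Let $X$ be a compact K\"ahler manifold, let $k\geq 2c$, and let $\alpha\in H^k(X,\Z)$. Then $\alpha\in F^c$ if and only if $\alpha$ is represented by an integral flat cycle whose components of bidegree $(i,j)$ vanish unless $i,j\geq c$. If $X$ is projective, this cycle can be chosen to be a limit, in the flat norm, of integral currents supported on algebraic subsets of codimension at least $c$.
\end{thm}

Thus every integral Hodge class is the class of an integral flat cycle of type $(c,c)$. By the theorem of King, Harvey--Shiffman and Alexander \cite{Ki,HS,Al}, an integral cycle of type $(c,c)$ is an analytic cycle. For $k=2c$, the integral Hodge conjecture is therefore Theorem \ref{flat} with the additional demand that the mass be finite.

In coniveau one we can describe the obstruction completely. Put
$$H^k(\C(X),\Z)=\varinjlim_Z H^k(X\setminus Z,\Z)=\varinjlim_Z H_{2n-k}(X,Z;\Z),$$
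where $Z$ runs over the divisors of $X$. A class $\alpha$ in this group is represented by semialgebraic chains with integer coefficients whose boundary lies in a divisor. Let $\vol(\alpha)$ be the infimum of their masses. Integrating harmonic $(n,n-k)$-forms over such a chain defines
$$\per(\alpha)\in H^{n,n-k}(X)^*=H^k(X,\sO_X).$$

\begin{thm}\label{completion}
Let $X$ be a smooth complex projective variety and let $k\geq2$. There is a constant $C$ such that
$$C^{-1}|\per(\alpha)|\leq\vol(\alpha)\leq C|\per(\alpha)|\qquad\text{for all }\alpha\in H^k(\C(X),\Z).$$
The map $\per$ identifies the separated completion of $H^k(\C(X),\Z)$ for $\vol$ with $H^k(X,\sO_X)$.
\end{thm}

These theorems do not prove the generalized Hodge conjecture. They apply equally to the counterexamples to Conjecture \ref{GHC}, so one cannot in general take $\eps=0$ in Theorem \ref{main}.

The closest earlier work that we know is the structure theorem just quoted, its extension to real multiplicities by Teh and Yang \cite{TY}, and the study of the Hodge problem through mass and positivity by Lawson and Harvey--Lawson \cite{La,HL}. For real currents the analogue of the first assertion of Theorem \ref{flat} is standard Hodge theory. One removes the extreme bidegrees one after another by solving $\dbar$-equations, as in \cite[Proposition 4.3]{HL}. We follow the same order. The difficulty is that solutions of $\dbar$-equations do not have integer multiplicities, and integral and real minimal masses differ in general \cite{Fe74}. The following example is our way around this.

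\medskip
\textbf{Example.} In $\C^2$ with coordinates $(u,u')$, the totally real disc $\{u'=\bar u,\ |u|\leq\varrho\}$ continues across its boundary as the complex curve $u'=\varrho^2/u$. Its translate by $(d,0)$ continues as $u'=\varrho^2/(u-d)$. Along $|u|=\sqrt d$ the two curves are joined by a strip of area $O(\sqrt d\,\varrho^2)$. So, modulo pieces of complex curves, the disc can be moved at the cost of a small fraction of its own area, \emph{however small it is compared with $d$}.

\medskip
We can therefore pile up many small pieces of a cycle at the same place. This creates large multiplicities, and real coefficients can then be rounded off. The argument has three parts.
\begin{itemize}
\item Proposition \ref{move} extends the example to thin cells in any dimension.
\item By rounding and duality, the obstruction to lowering the complex dimension of a chain is a bounded function on frames. We show that this function is approximately a $\dbar$-closed form (Proposition \ref{step}).
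\item The estimates are polynomial. This allows us to repeat the operation and to pass to the limit (\S\ref{proofs}).
\end{itemize}

The paper is organized as follows. In \S2 we recall what we need about currents and introduce a seminorm which records the errors. Thin cells are treated in \S3, and the theorems are proved in \S4. In \S5 we return to the kernels of big classes and to the Hodge conjecture.

\section{Generalities on Currents and the Hodge Filtration}

From now on $X$ is a compact connected K\"ahler manifold of dimension $n$. We index currents by their dimension and put
$$r=2n-k,\qquad p=n-c.$$
The condition $k\geq2c$ reads $r\leq 2p$. The case $r=0$ is trivial, so we assume $r\geq1$.

We use the following facts from \cite{Fe}.
\begin{itemize}
\item Integral currents compute $H_*(X,\Z)$ \cite[4.4.1]{Fe}. The class of an integral flat cycle $R+\partial S$ is that of $R$.
\item \emph{The homotopy formula} \cite[4.1.9]{Fe}. Let $T$ be an integral $r$-current, and let $f,g$ be smooth maps to a convex set. Suppose that $|f-g|\leq\delta$ and $|Df|,|Dg|\leq\Lambda$ on the support of $T$. Then $g_*T-f_*T=E+\partial S$, with $E,S$ integral and
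\begin{equation}\label{homotopy}
\M(E)+\M(S)\leq C\delta\left(\Lambda^{r-1}\M(\partial T)+\Lambda^r\M(T)\right).
\end{equation}
\item \emph{The deformation theorem} \cite[4.2.9]{Fe}. For $d>0$, an integral $r$-current $T$ in Euclidean space can be written $T=P+E+\partial S$. Here $P$ is an integral combination of $r$-cubes of the grid of mesh $d$, the currents $E,S$ are integral, all three are supported within $Cd$ of the support of $T$, and
$$\M(P)\leq C(\M(T)+d\,\M(\partial T)),\quad \M(E)\leq Cd\,\M(\partial T),\quad \M(S)\leq Cd\,\M(T).$$
\end{itemize}

\begin{defi}[Rank]
A real current has \emph{rank at most $p$} if it annihilates all forms of type $(i,j)$ with $i>p$.
\end{defi}

For an $r$-current this is the condition on bidegrees in Theorem \ref{flat}. An integral current supported on an analytic subset of dimension at most $p$ has rank at most $p$, since almost all of its tangent planes are tangent to the strata. By Poincar\'e duality, $F^cH^k$ is the annihilator of the harmonic forms of types $(i,r-i)$ with $i>p$. This proves the `if' parts of Theorems \ref{main} and \ref{flat}.

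Write $B_t\subset\C^n$ for the ball of radius $t$. We fix finitely many holomorphic charts with image $B_{10n}$, each extending beyond the closed ball, whose unit balls cover $X$. If $X$ is projective, we take rational functions as coordinates. A complex affine $p$-plane in a chart then lies in an algebraic subset of dimension $p$.

The letter $C$ denotes constants depending only on $X$, the metric and the charts, and `bounded' means bounded by such a constant. Constants in a conclusion may depend on those in the hypotheses.

\begin{defi}[Pieces]
A \emph{$q$-piece} is an oriented $r$-dimensional parallelepiped in the ball $B_2$ of a chart, whose edges span a complex subspace of dimension at most $q$.
\end{defi}

A $q$-piece has rank at most $q$, and both it and its boundary have bounded mass. Fix $1\leq q\leq n+1$ and $\kappa,\lambda\in(0,1]$. For an integral $r$-current $T$, set
\begin{equation}\label{norm}
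\|T\|=\inf\left\{\M(E)+\kappa\M(S)+\lambda m\ :\ T=\sigma_1+\cdots+\sigma_m+E+\partial S\right\},
\end{equation}
where the $\sigma_i$ are $(q-1)$-pieces and $E,S$ are integral currents. This is a group seminorm, that is, it is symmetric and subadditive. It is not assumed to be homogeneous. Clearly $\|T\|\leq\M(T)$. None of our constants depends on $\kappa$ or $\lambda$.

\begin{lemma}[Straightening]\label{straight}
Let $\Lambda\geq2$, and let $T$ be an integral $r$-current in $\C^{q-1}$ with $\M(T)+\M(\partial T)\leq\Lambda$. Let $f$ be a holomorphic map from the $\Lambda^{-1}$-neighbourhood of its support to a chart, with first and second derivatives at most $\Lambda$. Then
$$\|f_*T\|\leq\tau+\lambda(\Lambda/\tau)^C\qquad\text{for all }\tau\in(0,1].$$
\end{lemma}

\begin{proof}
Apply the deformation theorem with a small mesh $d$. At a cost $\Lambda^Cd$, this replaces $T$ by a sum of at most $C\Lambda d^{-r}$ cubes. For each cube, choose a chart whose unit ball contains the image of a vertex, and replace $f$ by its first order Taylor polynomial at that vertex in that chart. The image of the cube becomes a $(q-1)$-piece or zero. By \eqref{homotopy}, this costs at most $\Lambda^Cd^{r+1}$ per cube. Hence $\|f_*T\|\leq\Lambda^Cd+C\lambda\Lambda d^{-r}$, and we take $d=\tau\Lambda^{-C}$.
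\end{proof}

\section{Displacement of Thin Cells}

Until the end of \S\ref{lowering} we assume that $q\leq\min(n,r)$, and that the integers
$$a=r-q,\qquad b=2q-r$$
satisfy $b\geq2$. The model for a real $r$-plane with complex span of dimension $q$ is $\C^a\times\R^b\subset\C^q$. Since $b\geq2$, it contains the totally real discs of the introduction.

We first pack a square with discs. The use of such packings together with simple poles goes back to Wolff \cite{Wo}.

\begin{lemma}\label{pack}
For $0<d\leq\frac12$, the unit square contains disjoint open discs of radii at least $d^C$ which cover it up to an area $d$.
\end{lemma}

\begin{proof}
Up to a null set, the complement of the inscribed disc is a disjoint union of dyadic squares, $O(2^j)$ of which have side $2^{-j}$. Their sides $t_i$ satisfy $\sum t_i^2=1-\pi/4$, so $\sum t_i^\beta<1$ for some $\beta\in(1,2)$. Repeating the construction in each square, we cover almost everything by disjoint discs whose radii satisfy $\sum\varrho_i^\beta<\infty$. The discs of radius less than $t$ have total area $O(t^{2-\beta})$.
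\end{proof}

A \emph{thin cell} is a product $\Theta=\Gamma\times sK\subset\C^q$, where $s>0$ is small, and $\Gamma\subset\C^a$ and $K\subset\R^b$ are convex polytopes of full dimension in a ball of bounded radius about the origin. It satisfies $\M(\Theta)\leq Cs^b$ and $\M(\partial\Theta)\leq Cs^{b-1}$.

\begin{prop}[Displacement]\label{move}
There is a constant $\delta_0>0$ with the following property. Let $0<\ell\leq1$ and $0<s\leq\delta\leq\delta_0$. Let $f,g$ be holomorphic maps from the $1$-neighbourhood of $\Gamma\times\{0\}$ in $\C^q$ to the ball $B_{9n}$ of a chart. Suppose that their images have diameter at most $C\ell$ and that $|f-g|\leq\delta\ell$. Then
$$\|f_*\Theta-g_*\Theta\|\leq C\delta^{1/4}\ell^rs^b+\lambda(\ell s)^{-C}.$$
\end{prop}

The homotopy formula alone would give the factor $\delta/s$ in place of $\delta^{1/4}$.

\begin{proof}
Write the coordinates of $\C^q$ as $(z,t_1,t_2,t')\in\C^a\times\C^2\times\C^{b-2}$, and put $u=t_1+it_2$ and $u'=t_1-it_2$. The plane $\R^2$ is given by $u'=\bar u$. Let $e$ be the vector with $u=1$ and $z=u'=t'=0$. Set $d=\delta^{1/2}$ and $\rho=\delta^{1/4}$. We first claim that
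\begin{equation}\label{translate}
\|f_*(\Theta+de)-f_*\Theta\|\leq C\rho\,\ell^rs^b+\lambda(\ell s)^{-C}.
\end{equation}
All the currents below lie in the $\frac12$-neighbourhood of $\Gamma\times\{0\}$. There the first two derivatives of $f$ are at most $C\ell$, by Cauchy's estimates.

Fill $sK$ with cubes of side $sd$, and apply Lemma \ref{pack} to the first two coordinates of each cube. Up to a volume $Cds^b$, this writes $sK$ as a disjoint union of at most $s^{-C}$ products $\Delta\times I$. Here $I\subset\R^{b-2}$ is a cube, and $\Delta\subset\R^2$ is a disc of radius $\varrho\in[s^C,sd]$.

Consider one such product, and move the origin of $\R^2$ to the centre of $\Delta$. For $y\in\{0,d\}$, define a $1$-Lipschitz function on the disc $|u|\leq\rho$ by
$$k_y(u)=\begin{cases}\bar u-y&\text{if }|u-y|\leq\varrho,\\ \varrho^2/(u-y)&\text{if }|u-y|\geq\varrho.\end{cases}$$
Its graph is the sum of the disc $\Delta_y=\Delta+ye$ and an annulus $H_y$ in a complex curve. Let $W$ be the $3$-chain swept out by the linear homotopy from the graph of $k_0$ to that of $k_d$. Let $\Sigma$ be the strip swept out over $|u|=\rho$, so that
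$$\partial W=(\Delta_d+H_d)-(\Delta_0+H_0)-\Sigma.$$
We have $\int|k_y|\leq C\rho\varrho^2$, and $|k_d-k_0|\leq2\varrho^2d/\rho^2=2\varrho^2$ on the circle $|u|=\rho$. Therefore
$$\M(W)+\M(\Sigma)\leq C\rho\varrho^2.$$

Expanding $\partial(\Gamma\times W\times I)$ expresses $\Gamma\times(\Delta_d-\Delta_0)\times I$ as a signed sum of two kinds of terms. Those of the first kind are
$$\partial(\Gamma\times W\times I),\qquad \partial\Gamma\times W\times I,\qquad\Gamma\times\Sigma\times I.$$
Their images under $f$ have seminorm at most $C\rho\,\ell^r\M(\Delta\times I)$. Those of the second kind are
$$\Gamma\times H_0\times I,\qquad\Gamma\times H_d\times I,\qquad\Gamma\times W\times\partial I.$$
They lie in the complex hypersurfaces $u'=\varrho^2/(u-y)$ and $t'_j=\text{const}$, which are graphs over open subsets of $\C^{q-1}$. Lemma \ref{straight} applies to their images with $\Lambda=s^{-C}$, and we take for $\tau$ a high power of $\ell s$. Summing over all products $\Delta\times I$ proves \eqref{translate}.

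Now introduce the holomorphic map
$$\tilde f=f+\frac ud\,(g-f).$$
It differs from $f$ by at most $Cd\ell$, so the proof of \eqref{translate} applies to $\tilde f$ as well as to $g$. We have $|\tilde f-f|\leq Csd\ell$ on $\Theta$, and $|\tilde f-g|\leq Csd\ell$ on $\Theta+de$. Consider the sequence
$$f_*\Theta,\qquad\tilde f_*\Theta,\qquad\tilde f_*(\Theta+de),\qquad g_*(\Theta+de),\qquad g_*\Theta.$$
By \eqref{homotopy}, the first and third differences have seminorm at most $Cd\ell^rs^b$. The other two are bounded by \eqref{translate}.
\end{proof}

\section{Vanishing of Periods implies Small Volume}

The first two subsections contain lemmas of linear algebra. In the third we combine them with Proposition \ref{move} in order to replace $q$-pieces by $(q-1)$-pieces. The theorems are deduced in the fourth.

\subsection{Rounding}

The next lemma replaces the Hahn--Banach theorem for group seminorms. Its proof is the usual rounding of a basic solution of a linear program, as in the Shapley--Folkman lemma.

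\begin{lemma}\label{round}
Let $\|\cdot\|$ be a group seminorm on $\Z^J$ for which the standard basis vectors have seminorm at most $\mu$. Let $N\geq1$ and $x_0\in\Z^J$. There is a linear form $\Phi_0$ on $\R^J$ such that
$$|\Phi_0(x)|\leq\|x\|\quad\text{for all }x\in\Z^J\text{ with }|x|_1\leq N,$$
and $\|x_0\|\leq\Phi_0(x_0)+JN\mu$.
\end{lemma}

\begin{proof}
Define a seminorm on the vector space $\R^J$ by
$$\nu(x)=\inf\left\{\sum t_i\|x_i\|\ :\ x=\sum t_ix_i,\ t_i\geq0,\ x_i\in\Z^J,\ |x_i|_1\leq N\right\}.$$
Choose $\Phi_0$ with $|\Phi_0|\leq\nu$ and $\Phi_0(x_0)=\nu(x_0)$. The number $\nu(x_0)$ is the value of a finite linear program with $J$ equality constraints, so it is attained with at most $J$ non-zero coefficients $t_i$. Then $x_0-\sum\lfloor t_i\rfloor x_i$ is an integer vector of $\ell^1$-norm at most $JN$. Hence $\|x_0\|\leq\nu(x_0)+JN\mu$.
\end{proof}

\subsection{Functions on frames}

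A \emph{frame} is a tuple $L=(w_1,\dots,w_a;v_1,\dots,v_b)$ of vectors in $\C^n$, possibly dependent. Its \emph{length} is the largest length of these vectors. We attach to it the real $r$-vector
$$\xi(L)=w_1\wedge iw_1\wedge\cdots\wedge w_a\wedge iw_a\wedge v_1\wedge\cdots\wedge v_b.$$
If $\varphi$ is a constant form of type $(q,a)$, then $\varphi(\xi(L))$ is a universal non-zero multiple of $\varphi(w,v;\bar w)$. Let $\sP$ be the real vector space of functions $L\mapsto\re\varphi(\xi(L))$. Such a function determines $\varphi$: replace $v_1$ by $iv_1$ to obtain the imaginary part, and then polarize in $w$. This last remark needs only $b\geq1$.

The following characterization of $\sP$ is in the spirit of the Jordan--von Neumann theorem.

\begin{lemma}\label{forms}
Given $R_1>0$, there are $R_2>R_1$ and $C$ with the following property. Let $\Psi$ be a real function on the frames of length at most $R_2$, with $|\Psi|\leq1$. Suppose that the following relations hold up to an error $\eta\in(0,1]$, whenever their terms are defined.
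\begin{enumerate}
\item[(i)] $\Psi$ is additive in each $v_l$.
\item[(ii)] $\Psi(L)=0$ if the vectors of $L$ are linearly dependent over $\C$.
\item[(iii)] $\Psi$ is symmetric in the $w_j$, and invariant under each substitution $w_j\mapsto iw_j$.
\item[(iv)] If $a\geq1$, then $\Psi(w_1+v_1;v_1)=\Psi(w_1;v_1)-\Psi(v_1;w_1)$, the other vectors being fixed.
\end{enumerate}
Then, on the frames of length at most $R_1$, $\Psi$ is within $C\sqrt\eta$ of an element of $\sP$.
\end{lemma}

\begin{proof}
We first show that $\Psi$ is close to a polynomial. The identities in this part hold up to $C\eta$, and we shrink the domain by a fixed factor finitely many times.

Suppose $a\geq1$, and display only the arguments $w_1$ and $v_1$. Put
$$D(v,w;u)=\Psi(v+w;u)-\Psi(v;u)-\Psi(w;u).$$
Expand $\Psi(u+v+w;u+v+w)=0$ using (i), then (iv), then (i) again. The result is
\begin{equation}\label{cyclic}
D(v,w;u)+D(w,u;v)+D(u,v;w)=0.
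\end{equation}
The expression
$$D'(v,v',w;u)=D(v+v',w;u)-D(v,w;u)-D(v',w;u)$$
is symmetric in $v,v',w$ and additive in $u$. By \eqref{cyclic}, it equals $-D'(v,v',u;w)$. It is therefore additive in $w$, and by symmetry in $v$ and $v'$. Consequently it changes sign when $v,v',w$ all do. But by (iii) it is invariant under this change. So $D'=0$, and $D$ is additive in all three arguments. Moreover, $\Psi(w;u)=-\frac12D(w,-w;u)$ by (ii) and (iii).

Polarizing in this way in every $w_j$, we recover $\Psi$ from a bounded function of $2a+b$ vectors which is additive in each of them up to $C\eta$. For $a=0$ this function is $\Psi$ itself. Such a function is within $C\sqrt\eta$ of a real multilinear form. Indeed, treat one variable at a time, and put $N=\lceil\eta^{-1/2}\rceil$. On the lattice $N^{-1}\Z^{2n}$ the function is linear up to $CN\eta$, and on vectors of length $O(1/N)$ it is $O(1/N+\eta)$.

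Thus $\Psi$ is within $C\sqrt\eta$ of a polynomial which is real linear in each $v_l$ and quadratic in each $w_j$. These polynomials form a finite dimensional space, on which (ii) and (iii) are linear conditions. We may therefore assume that $\Psi$ is such a polynomial and satisfies (ii) and (iii) exactly.

Set $\Psi_\C(w;v)=\Psi(w;v)-i\Psi(w;iv_1,v_2,\dots,v_b)$. This function is complex linear in $v_1$. By (ii) it is alternating in the $v_l$, so it is complex linear in each of them. By (iii) it has bidegree $(1,1)$ in each $w_j$. Hence $\Psi_\C(w;v)=\varphi(w,v;\bar w)$ for a unique multilinear form $\varphi$.

A polynomial identity in $w$ and $\bar w$ remains valid when these are treated as independent variables. So (ii) shows that $\varphi$ vanishes whenever $v_1=w_j$, and $\varphi$ is alternating in its first $q$ arguments. By the symmetry in (iii), it is also alternating in the last $a$. Thus $\Psi\in\sP$.
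\end{proof}

\subsection{Lowering the rank}\label{lowering}

Let $\sL$ be the set of continuous forms on $X$ whose coefficients in the charts are bounded by $1$ and have modulus of continuity $t\log(e+1/t)$. For an integral $r$-current $P$ we define three numbers:
\begin{itemize}
\item $\pi(P)$ is the supremum of $|P(\omega)|$ over the harmonic $(q,a)$-forms with $|\omega|\leq1$;
\item $[P]$ is the supremum of $|P(\psi)|$ over $\psi\in\sL$;
\item $[\partial P]_q$ is the supremum of $|\partial P(\psi)|$ over $\psi\in\sL$ of type $(q,a-1)$, and is zero if $a=0$.
\end{itemize}

\begin{prop}\label{step}
There are constants $A$ and $C$ such that the following holds. Let $P$ be a sum of $m\geq1$ $q$-pieces, let $0<\eta\leq\frac12$, and suppose that $\lambda\leq(\eta/m)^A$. Then
$$\|P\|\leq C\left(\pi(P)+[\partial P]_q+\kappa[P]+\eta\right).$$
\end{prop}

\begin{proof}
Put
$$h=(\eta/m)^{A_1},\qquad\ell=h^{A_2},\qquad s=\ell^{A_3},\qquad\mu=\ell^rs^b,$$
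and assume $\lambda\leq s^{A_4}$. Each exponent $A_i$ is a constant, large enough in terms of the preceding ones. The terms containing $\lambda$ in Lemma \ref{straight} and Proposition \ref{move} are then smaller than the other errors, and we omit them. In particular, a convex polytope in a complex affine $(q-1)$-plane of $B_{9n}$ has seminorm at most $s\mu$.

\medskip\noindent\emph{Step 1. Boxes.}
Let $\sZ$ be the compact space of pairs $z=(x,L)$, where $x\in X$ and $L$ is a frame in $T_xX$ of length at most a fixed constant. We take this constant large enough to include all the frames used below. In a chart with $x\in B_4$, let $\Box(z)$ be the oriented parallelepiped with vertex $x$ and edges
$$\ell w_1,\ i\ell w_1,\ \dots,\ \ell w_a,\ i\ell w_a,\ \ell sv_1,\ \dots,\ \ell sv_b.$$
We call it a \emph{box}. It is the image of a thin cell under $\zeta\mapsto x+\ell L\zeta$, and has mass at most $C\mu$. If $z$ and $z'$ are at distance at most $\ell^2$, the corresponding maps differ by at most $C\ell^2$, even when they are formed in different charts. Proposition \ref{move} gives
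\begin{equation}\label{near}
\|\Box(z)-\Box(z')\|\leq C\ell^{1/4}\mu.
\end{equation}

The $(q-1)$-pieces in $P$ contribute at most $m\lambda$ to $\|P\|$. Every other piece has the form $\sigma=x_0+L(D)$, where $D\subset\C^a\times\R^b$ is a convex polytope and the frame $L$ is an isometry on $\C^a\times\R^b$. Use a grid of mesh $\ell$ in $\C^a$ and of mesh $\ell s$ in $\R^b$. The grid cells contained in $D$ give boxes $\Box(x_i,L)$ which fill $\sigma$ up to a mass $C\ell$. We call these the boxes of $P$.

\medskip\noindent\emph{Step 2. A dual function.}
Partition $\sZ$ into $J\leq\ell^{-C}$ Borel sets $\sZ_j$ of diameter at most $\ell^2$, and choose a box $\Box_j$ for each. The map $x\mapsto\sum x_j\Box_j$ pulls \eqref{norm} back to a group seminorm on $\Z^J$. Apply Lemma \ref{round}, with $N=s^{-3/2}$, to the vector counting the boxes of $P$ in each $\sZ_j$. Since $b\geq2$, the rounding error is at most $C\ell^{-C}s^{1/2}\leq\ell$.

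Define $\Phi:\sZ\to\R$ to be $\mu^{-1}$ times the $j$-th coefficient of $\Phi_0$ on $\sZ_j$. This is a bounded Borel function. By \eqref{near},
\begin{equation}\label{value}
\|P\|\leq\mu\sum_{\text{boxes of }P}\Phi(z)+Cm\ell^{1/4},
\end{equation}
and every signed sum of $N'\leq s^{-3/2}$ boxes satisfies
\begin{equation}\label{dual}
\Big|\sum\pm\Phi(z_i)\Big|\leq\mu^{-1}\Big\|\sum\pm\Box(z_i)\Big\|+CN'\ell^{1/4}.
\end{equation}

\medskip\noindent\emph{Step 3. Relations.}
Fix a chart and a real function $\chi$ supported in $B_3$ with $\|\chi\|_{C^2}\leq1$. We claim that
$$\Psi_\chi(L)=\int\chi(x)\Phi(x,L)\,dx$$
satisfies the relations of Lemma \ref{forms} up to $C\ell^{1/8}$.

Relation (ii) follows from \eqref{dual}, because the box of a dependent frame lies in a complex $(q-1)$-plane. Permuting the $w_j$ does not change a box, and replacing $w_j$ by $iw_j$ translates it by $-\ell w_j$. This gives (iii).

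For (i), replace the edge $\ell sv_l$ of a box by the triangle with vertices $0$, $\ell sv_l$ and $\ell s(v_l+v'_l)$. The resulting prism has mass at most $Cs\mu$, and its faces are of three sorts. The faces over the sides of the triangle are the three boxes in the additivity relation, one of them translated by $\ell sv_l$. The faces omitting an edge $\ell w_j$ or $i\ell w_j$ have mass at most $Cs\mu$. The remaining faces are images of thin cells, and form oppositely oriented pairs of translates at distance $O(\ell s)$. By Proposition \ref{move}, each pair has seminorm at most $C\ell^{1/4}\mu$. Now \eqref{dual} gives (i).

For (iv), and for use in Step 4, we need a more general relation. Let $\Omega\subset\C^{a+1}$ be a fixed convex polytope of full dimension. Write its oriented boundary as $\sum_j\epsilon_jg_j(D_j)$, where $\epsilon_j=\pm1$, the $D_j\subset\C^a\times\R$ are convex polytopes, and the $g_j$ are complex affine automorphisms of $\C^{a+1}$. Let $U:\C^{a+1}\to\C^n$ be a bounded complex linear map, and let $v'=(v_2,\dots,v_b)$ be bounded. Denote by $L_j$ the frame formed by the columns of $U\circ Dg_j$ followed by $v'$. Put $t=\ell^{1/8}$, and consider the $(r+1)$-chain
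$$S=x+tU(\Omega)+\ell s[0,1]v_2+\cdots+\ell s[0,1]v_b,$$
defined as the direct image of $\Omega\times[0,1]^{b-1}$.

Set $N_0=(t/\ell)^{2a+1}s^{-1}$. Then $\M(S)\leq CtN_0\mu$ and $CN_0\leq s^{-3/2}$. The faces of $S$ omitting some $v_l$ lie in complex planes of dimension $(a+1)+(b-2)=q-1$. For the face corresponding to $D_j$, fill $tD_j$ with translates of $[0,\ell]^{2a}\times[0,\ell s]$. Up to a mass $C(\ell/t)N_0\mu$, this writes the face as a sum of at most $CN_0$ boxes $\Box(x+y_{ji},L_j)$, with $y_{ji}$ independent of $x$. By \eqref{dual},
$$\Big|N_0^{-1}\sum_{j,i}\epsilon_j\Phi(x+y_{ji},L_j)\Big|\leq C\kappa t+C\ell^{1/4}.$$
Multiply by $\chi(x)$, integrate, and move the translations onto $\chi$. The sums over $i$ become Riemann sums with error $O(\ell/t)$, and we obtain
\begin{equation}\label{stokes}
\Big|\sum_j\epsilon_j\int\Phi(x,L_j)\int_{D_j}\chi\big(x-tUg_j(\zeta)\big)\,d\zeta\,dx\Big|\leq C\kappa t\|\chi\|_{L^1}+C\ell^{1/4}.
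\end{equation}

To prove (iv), write $\C^{a+1}=\C e\oplus\C e'\oplus\C^{a-1}$. Let $U$ send $e$ to $w_1$, $e'$ to $v_1$, and the remaining basis vectors to $w_2,\dots,w_a$. Take for $\Omega$ the product of the triangle with vertices $0$, $ie$, $i(e+e')$, the square spanned by $e,e'$, and the unit cube of $\C^{a-1}$.

In \eqref{stokes}, replace $\chi(x-tUg_j(\zeta))$ by $\chi(x)$, with an error $O(t)$. Opposite parallel facets then cancel. The three facets over the sides of the triangle have volume one in the frames $(e;e')$, $(e';e)$ and $(e+e';e')$, where we omit the basis of $\C^{a-1}$. Their signs are those in the identity
$$(e+e')\wedge i(e+e')\wedge e'-e\wedge ie\wedge e'+e'\wedge ie'\wedge e=0.$$
This is relation (iv).

\medskip\noindent\emph{Step 4. An almost $\dbar$-closed form.}
Fix a smooth bump function on the bundle of frames, positive on the zero section and supported in frames of length at most $1$. For each $x$, project $\Phi(x,\cdot)$ orthogonally onto $\sP$ for the $L^2$-product with this weight. The projection is $L\mapsto\re\varphi_x(\xi(L))$, where $\varphi$ is a bounded Borel form of type $(q,a)$ on $X$. We claim that in every chart, for all constant frames $L$ of length at most $1$ and all $\chi$ supported in $B_3$,
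\begin{equation}\label{weak}
\Big|\int\chi(x)\big(\Phi(x,L)-\re\varphi_x(\xi(L))\big)dx\Big|\leq C\ell^{1/16}\|\chi\|_{C^2}.
\end{equation}

To see this, choose frames $L^{(\nu)}$ whose evaluation maps form a basis of $\sP^*$, and let $c_\nu\in\sP$ be the dual basis. Put $\Phi'(x,L)=\sum c_\nu(L)\Phi(x,L^{(\nu)})$. By Step 3 and Lemma \ref{forms}, the estimate \eqref{weak} holds for $\Phi-\Phi'$, for frames up to a fixed length which includes the support of the weight. Since $\Phi'(x,\cdot)\in\sP$, the difference $\re\varphi\circ\xi-\Phi'$ is the projection of $\Phi-\Phi'$. The projection has a smooth kernel, which can be absorbed into $\chi$. So this difference satisfies the same estimate, and \eqref{weak} follows.

Now apply \eqref{stokes} with $\Omega$ the unit cube, and with $v'$ and the columns $u_0,\dots,u_a$ of $U$ of length at most $1$. Write $(e_0,\dots,e_{2a+1})=(u_0,iu_0,\dots,u_a,iu_a)$. Two opposite facets contribute the factor $-t\,\partial_{e_j}\chi+O(t^2)$. Dividing by $t$ and using \eqref{weak}, we find
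$$\Big|\int\sum_j(-1)^j\,\partial_{e_j}\chi\cdot\re\varphi(e_0,\dots,\widehat{e_j},\dots,e_{2a+1},v')\,dx\Big|\leq C\kappa\|\chi\|_{L^1}+C\ell^{1/16}\|\chi\|_{C^3}.$$

Put $\Xi=e_0\wedge\cdots\wedge e_{2a+1}\wedge v_2\wedge\cdots\wedge v_b$. The integrand is $\re(d\chi\wedge\varphi)(\Xi)$, because the terms omitting some $v_l$ involve a complex span of dimension less than $q$. Forms of type $(q+1,a)$ vanish on $\Xi$, so we may replace $d\chi$ by $\dbar\chi$. By the remark before Lemma \ref{forms}, applied to $(a+1,b-1)$, the functionals $\omega\mapsto\re\omega(\Xi)$ span the real dual of the space of $(q,a+1)$-forms. A partition of unity therefore gives
\begin{equation}\label{closed}
|(\dbar\varphi,\omega)_{L^2}|\leq C\kappa\|\omega\|_{L^1}+C\ell^{1/16}\|\omega\|_{C^3}
\end{equation}
for every smooth $(q,a+1)$-form $\omega$ on $X$, where $\dbar\varphi$ is taken in the sense of distributions.

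\medskip\noindent\emph{Step 5. Evaluation on $P$.}
Return to a piece $\sigma=x_0+L(D)$ of Step 1, and group its boxes according to the grid cube $I\subset\R^b$ over which they lie. There are at most $C(\ell s)^{-b}$ groups, each with at most $C\ell^{-2a}$ boxes. The set $\Gamma_I=\{\zeta\in\C^a:\{\zeta\}\times I\subset D\}$ is a convex polytope, and the group over $I$ fills the image of $\Gamma_I\times I$ up to a mass $C\ell(\ell s)^b$.

Apply Proposition \ref{move} at scale $1$, with thickness $\ell s$ and $\delta=h$. It shows that translating a group by a vector $y$ with $|y|\leq h$ changes it by at most $Ch^{1/4}(\ell s)^b$ in seminorm. Using \eqref{dual} for each group and summing, we get
$$\mu\sum_i\Phi(x_i,L)=\mu\sum_i\Phi(x_i+y,L)+O(h^{1/4}).$$
Average over $y$ against a standard mollifier $\theta_h$. The sum on the right becomes $\int\chi_\sigma(x)\Phi(x,L)\,dx$, where $\chi_\sigma(x)=\mu\sum_i\theta_h(x-x_i)$. This function has $C^2$-norm at most $h^{-C}$, and it is uniformly within $\ell h^{-C}$ of the convolution of $\theta_h$ with the volume measure of $\sigma$.

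Let $P_h=\sum\sigma*\theta_h$ be the smooth current obtained by mollifying each piece of $P$ in its own chart. It has rank at most $q$, and the $(q-1)$-pieces contribute nothing to $P_h(\varphi)$. From \eqref{value} and \eqref{weak} we conclude that
\begin{equation}\label{pairing}
\|P\|\leq|P_h(\varphi)|+Cm\big(h^{1/4}+h^{-C}\ell^{1/16}\big)\leq|P_h(\varphi)|+C\eta.
\end{equation}

\medskip\noindent\emph{Step 6. Hodge theory.}
Let $H$ be the harmonic projector, and let $Q$ be the composition of $\dbar^*$ with the Green operator. Then
$$\varphi=H\varphi+\dbar Q\varphi+Q\dbar\varphi.$$
The kernel of $Q$ is $O(\mathrm{dist}^{1-2n})$ and its gradient is $O(\mathrm{dist}^{-2n})$. Hence $Q$ maps bounded forms into a bounded multiple of $\sL$, and so does $H$. On forms in $\sL$, the values of $P_h-P$ and of $\partial P_h-\partial P$ are at most $Cmh^{1/2}\leq C\eta$.

It follows first that $|P_h(H\varphi)|\leq C\pi(P)+C\eta$. Next, $P_h$ annihilates forms of type $(q+1,a-1)$, so
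$$|P_h(\dbar Q\varphi)|=|P_h(dQ\varphi)|=|\partial P_h(Q\varphi)|\leq C[\partial P]_q+C\eta.$$
Finally, let $\omega$ be the smooth $(q,a+1)$-form such that $(\omega',\omega)_{L^2}=P_h(Q\omega')$ for all $\omega'$ of this type. Testing on bounded $\omega'$ gives $\|\omega\|_{L^1}\leq C[P]+C\eta$, and elliptic regularity gives $\|\omega\|_{C^3}\leq mh^{-C}$. By \eqref{closed},
$$|P_h(Q\dbar\varphi)|\leq C\kappa[P]+C\eta.$$
These three estimates and \eqref{pairing} prove the proposition.
\end{proof}

\subsection{The proof of the main theorems}\label{proofs}

Assume $r\leq2p$. We call an integral $r$-current $T$ \emph{admissible} if $\partial T$ has rank at most $p$ and $T$ annihilates the harmonic forms of types $(i,r-i)$ with $i>p$. Harmonic forms are closed. So if $T$ is admissible and $T=G+E+\partial S$, with $G$ a sum of $p$-pieces, then $E$ is admissible.

\begin{prop}\label{quant}
There are constants $A\geq1$ and $C$ such that the following holds for all sufficiently small $\eta$. Let $\eta\leq\eps\leq\eta^{-1}$, and let $T$ be admissible with $\M(T)\leq\eps$ and $\M(\partial T)\leq\eta^{-1}$. Then $T=G+E+\partial S$, where $G$ is a sum of at most $\eta^{-A}$ $p$-pieces, $E$ and $S$ are integral, and
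$$\M(E)\leq\eta,\qquad\M(S)\leq C\eps|\log\eta|^n.$$
\end{prop}

\begin{proof}
We prove the same statement for $q$-pieces, with $\M(S)\leq C\eps|\log\eta|^{n-q}$, by descending induction from $q=n$ to $q=p$.

For $q=n$, slice $T$ into a sum of currents supported in the balls $B_2$ of the charts, each with mass and boundary mass at most $C/\eta$. Apply Lemma \ref{straight} with source $\C^n$, taking $\kappa=1$, $\tau=\eta^2$ and $\lambda$ a high power of $\eta$. We obtain $\|T\|<\eta$, which gives the assertion. This case does not use admissibility.

Suppose the assertion holds for some $q>p$. If $q>r$, every $q$-piece is a $(q-1)$-piece and there is nothing to prove. Otherwise $b=2q-r\geq2$. Use the induction hypothesis with $\eta^5$ in place of $\eta$:
$$T=P+E'+\partial S',\qquad\M(E')\leq\eta^5,\qquad\M(S')\leq C\eps|\log\eta|^{n-q},$$
where $P$ is a sum of at most $\eta^{-C}$ $q$-pieces. This equation shows that $\partial E'$ and $\partial S'$ have mass at most $\eta^{-C}$.

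A form $\psi\in\sL$ can be smoothed at a small scale $\tau$ to a form $\psi_\tau$ with $|d\psi_\tau|\leq C|\log\tau|$ and $|\psi-\psi_\tau|\leq C\tau|\log\tau|$. Hence every integral current $V$ satisfies
\begin{equation}\label{interpolation}
|\partial V(\psi)|\leq C|\log\tau|\,\big(\M(V)+\tau\M(\partial V)\big).
\end{equation}
Apply this to $E'$ and $S'$, with $\tau$ a high power of $\eta$, and put $\eps'=\eps|\log\eta|^{n-q+1}$. Since $T$ is admissible and $q>p$, we get
$$\pi(P)\leq C\eta^5,\qquad[\partial P]_q=[\partial E']_q\leq C\eta^5|\log\eta|,\qquad[P]\leq C\eps'.$$

Now use Proposition \ref{step} with $\eta^5$ in place of $\eta$, with $\kappa=\eta^3$, and with $\lambda$ a high power of $\eta$. As $\eps\geq\eta$, it gives $\|P\|\leq C\eta^3\eps'$. By the definition \eqref{norm}, we can write $P=G+E''+\partial S''$, where $G$ is a sum of at most $\lambda^{-1}$ $(q-1)$-pieces and
$$\M(E'')\leq C\eta^2|\log\eta|^n,\qquad\M(S'')\leq C\eps'.$$
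For small $\eta$, the currents $E=E'+E''$ and $S=S'+S''$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{flat}]
Let $\alpha\in F^c$, and let $T_0$ be an integral cycle representing it. Then $T_0$ is admissible. Choose $\eta_0$ sufficiently small, and put $\eta_{j+1}=\eta_j^{A+1}$. Proposition \ref{quant} gives successively
$$T_j=G_j+T_{j+1}+\partial S_j,$$
where $G_j$ is a sum of at most $\eta_j^{-A}$ $p$-pieces and $T_{j+1}$ is admissible with $\M(T_{j+1})\leq\eta_j$. The induction can continue, with $\eps=\eta_j$ and $\eta=\eta_{j+1}$, because
$$\M(\partial T_{j+1})\leq\eta_j^{-1}+C\eta_j^{-A}\leq\eta_{j+1}^{-1}.$$

If $X$ is projective, each $G_j$ is supported on an algebraic subset of dimension at most $p$. The cycle $G_0+T_1$ represents $\alpha$, and $\M(T_1)\leq\eta_0$ is as small as we wish. This proves Theorem \ref{main}.

In general, $\M(S_{j+1})\leq C\eta_j|\log\eta_j|^n$. So $\sum S_j$ converges in mass to a rectifiable current $S$ with integer multiplicities. The integral flat cycle $T_0-\partial S$ represents $\alpha$, and
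$$(T_0-\partial S)-(G_0+\cdots+G_j)=T_{j+1}-\partial\sum_{i>j}S_i$$
tends to zero in the flat norm. A limit of currents of rank at most $p$ has rank at most $p$. This proves Theorem \ref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{completion}]
Harmonic $(n,n-k)$-forms are closed and vanish on divisors. Hence $\per$ is well defined and $|\per|\leq C\vol$. If $k>n$, every semialgebraic $r$-chain lies in a divisor and $H^k(X,\sO_X)=0$. So we assume $2\leq k\leq n$, and take $q=n$, which gives $b=k$.

Let $T$ be a semialgebraic chain representing $\alpha$. For $\eta$ small in terms of $T$, the initial case in the proof of Proposition \ref{quant} gives $T=P+E'+\partial S'$, with $\M(E')\leq\eta$ and $P$ a sum of at most $\eta^{-C}$ $n$-pieces. The boundary of $T$ has rank at most $n-1$. Using \eqref{interpolation}, we obtain
$$\pi(P)\leq C|\per(\alpha)|+C\eta,\qquad[\partial P]_n\leq C\eta|\log\eta|.$$
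Apply Proposition \ref{step} with $\kappa$ so small that $\kappa[P]\leq\eta$. We get $T=G+E+\partial S$, where $G$ is a sum of $(n-1)$-pieces and
$$\M(E)\leq C|\per(\alpha)|+C\eta|\log\eta|.$$

The boundary of $E$ is semialgebraic. Embed $X$ as a real algebraic submanifold of Euclidean space, apply the deformation theorem to $E$ with a very fine grid, and project back to $X$. The maps involved are semialgebraic. So this replaces $E$ by a homologous semialgebraic chain with the same boundary and with mass at most $C\M(E)+\eta$. That chain represents $\alpha$, since $G$ lies in a divisor. Letting $\eta\to0$ gives $\vol(\alpha)\leq C|\per(\alpha)|$.

It remains to show that $\per$ has dense image. The image contains that of $H^k(X,\Z)$, which spans $H^k(X,\sO_X)$ over $\R$. It is therefore enough to prove that the image is divisible. By the norm residue theorem \cite{Voe}, $H^k(\C(X),\Z/N)$ is generated, for every $N$, by the symbols $(f_1)\cup\cdots\cup(f_k)$ with $f_i\in\C(X)^*$. Thus every integral class is a sum of symbols plus $N$ times another class. We need only check that symbols have zero period.

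Resolve $f=(f_1,\dots,f_k)$ to a morphism $X'\to({\bf P}^1)^k$. If $f$ is not dominant, the symbol comes from an affine variety of dimension less than $k$, and is zero. Otherwise it is represented by $f^{-1}(\sigma)$, where $\sigma$ is a product of half-lines from $0$ to $\infty$. Its period against a harmonic $(n,n-k)$-form $\omega$ is $\pm\int_\sigma f_*\omega$. Now $f_*\omega$ is a $\dbar$-closed current of bidegree $(k,0)$, that is, a holomorphic $k$-form on $({\bf P}^1)^k$. Hence it vanishes.
\end{proof}

\section{Final Remarks}

\begin{rmk}[Kernels of big classes]
Let $X$ be projective, let $2\leq k\leq n$, and let $\gamma$ be a big class of degree $2n-2k$. By \cite[Lemma 3.3]{Fu}, an integral class $\alpha$ of degree $k$ with $\gamma\cup\alpha=0$ lies in $F^1$. Assuming the Lefschetz standard conjecture, Fu proves that a non-zero multiple of $\alpha$ vanishes at the generic point of $X$. Theorem \ref{completion} shows unconditionally that $\alpha$ has volume zero there. More generally, for $k\geq2$, the generalized Hodge conjecture in coniveau one now says that a rational sub-Hodge structure whose integral classes all have volume zero vanishes at the generic point. For a $p$-adic study of this conjecture through separated quotients, see \cite{CD}.
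\end{rmk}

\begin{rmk}[The gap with the Hodge conjecture]
The cycles constructed for Theorem \ref{main} have total mass $O(\eps^{-A})$. When $k=2c$, they can be chosen with bounded mass if and only if $\alpha$ is algebraic. Indeed, if the masses are bounded, the compactness theorem \cite[4.2.17]{Fe} gives a limit which is an integral cycle of type $(c,c)$ in the class $\alpha$, and this limit is an analytic cycle by \cite{HS,Al}. For the non-analytic Hodge classes of \cite{AH,Ko,V02}, the flat cycles of Theorem \ref{flat} thus have infinite mass. For $k>2c$, we do not know whether they can always be chosen with finite mass.
\end{rmk}

\begin{rmk}[The range of degrees]
The hypothesis $k\geq2c$ enters only through the inequality $b\geq2$, and it cannot be dropped. If $k<2c$, a current of degree $k$ with the bidegrees allowed in Theorem \ref{flat} is zero, whereas every torsion class lies in $F^c$.
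\end{rmk}

\begin{thebibliography}{OAI}

\bibitem[Al]{Al} H. Alexander, \emph{Holomorphic chains and the support hypothesis conjecture}, J. Amer. Math. Soc. 10 (1997), 123--138.

\bibitem[AH]{AH} M. F. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962), 25--45.

\bibitem[CD]{CD} D. Caro and M. D'Addezio, \emph{Injectivity failure in crystalline comparisons}, arXiv:2511.11444.

\bibitem[Fe1]{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[Fe2]{Fe74} H. Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. 24 (1974), 351--407.

\bibitem[Fu]{Fu} L. Fu, \emph{On the coniveau of certain sub-Hodge structures}, Math. Res. Lett. 19 (2012), 1097--1116.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Hodge's general conjecture is false for trivial reasons}, Topology 8 (1969), 299--303.

\bibitem[HL]{HL} F. R. Harvey and H. B. Lawson, Jr., \emph{Boundaries of positive holomorphic chains and the relative Hodge question}, arXiv:math/0610533.

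\bibitem[HS]{HS} F. R. Harvey and B. Shiffman, \emph{A characterization of holomorphic chains}, Ann. of Math. 99 (1974), 553--587.

\bibitem[Ho]{Ho} W. V. D. Hodge, \emph{The topological invariants of algebraic varieties}, Proc. ICM 1950, vol. 1, 182--192.

\bibitem[Ki]{Ki} J. R. King, \emph{The currents defined by analytic varieties}, Acta Math. 127 (1971), 185--220.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Trento examples}, in Classification of Irregular Varieties, Lecture Notes in Math. 1515, Springer, 1992.

\bibitem[La]{La} H. B. Lawson, Jr., \emph{The stable homology of a flat torus}, Math. Scand. 36 (1975), 49--73.

\bibitem[OAI]{OAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, September 2026, github.com/openai/math.

\bibitem[Sh]{Sh} I. Shimada, \emph{Vanishing cycles, the generalized Hodge conjecture and Gr\"obner bases}, arXiv:math/0311180.

\bibitem[TY]{TY} J.-H. Teh and C.-J. Yang, \emph{A characterization of real holomorphic chains and applications in representing homology classes by algebraic cycles}, arXiv:1901.04152.

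\bibitem[Voe]{Voe} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011), 401--438.

\bibitem[Vo1]{V02} C. Voisin, \emph{A counterexample to the Hodge conjecture extended to K\"ahler varieties}, Int. Math. Res. Not. 2002, no. 20, 1057--1075.

\bibitem[Vo2]{V10} C. Voisin, \emph{Coniveau 2 complete intersections and effective cones}, Geom. Funct. Anal. 19 (2010), 1494--1513.

\bibitem[Wo]{Wo} J. Wolff, \emph{Sur les s\'eries $\sum A_k/(z-\alpha_k)$}, C. R. Acad. Sci. Paris 173 (1921).

\end{thebibliography}

\end{document}
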